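\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\bZ{\mathbf Z}
\newcommand\Dir{\operatorname{Dir}}
\newcommand\GEM{\operatorname{GEM}}
\newcommand\PD{\operatorname{PD}}
\newcommand\br[1]{\langle#1\rangle}
\newcommand\Br[1]{\Bigl\langle#1\Bigr\rangle}
\newcommand\eps{\varepsilon}

\title[Split trees with losses]
{Nonlinear preferential attachment trees and random split trees with losses}
\author{Claude}
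\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson showed that linear preferential attachment trees are random split
trees. We treat arbitrary weights $w_k$. If balls are allowed to get lost,
then the preferential attachment process is a split tree process if and only
if $\sup_k(w_{k+1}-w_k)<\infty$. The split vectors are given by an explicit
Dirichlet stick-breaking, and we determine all representations. For ordinary
split trees there is a dichotomy: in every case not covered by Janson's
theorem, the total variation distance between the two random trees tends to~1.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

This paper determines which preferential attachment trees can be generated by
dropping balls through a tree with independent random splits, in the manner of
Devroye \cite{Devroye}. Janson \cite{Janson} found such a representation for
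linear weights. By allowing balls to get lost on their way, we extend it to
all weights whose increments are bounded above; this includes the standard
sublinear models. We show also that no other weights can be represented in
this way, and that ordinary split trees fail, even asymptotically, for all
nonlinear weights.

Let $w=(w_k)_0^\infty$ be a sequence of nonnegative weights. The
\emph{preferential attachment tree} $T_n^w$ is grown from a single root until
it has $n$ nodes. Each new node selects its parent at random, and a node that
has $k$ children is selected with probability proportional to $w_k$. We assume
throughout that $w_0,w_1>0$. (If $w_1=0$, the tree is a path.) No outdegree
can exceed $b:=\inf\{k:w_k=0\}\le\infty$, so we may take $w_k=0$ for $k\ge b$.
The birth of a $j$-th child changes the total weight of the tree by
\begin{equation}\label{Delta}
 \Delta_j:=w_0+w_j-w_{j-1}.
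\end{equation}
We let $\alpha_*\in[w_1,\infty]$ be the supremum of $\Delta_j$ over the
integers $1\le j\le b$. The weights are \emph{linear} if $w_k=\chi k+\rho$ for
$k\le b$; equivalently, all these $\Delta_j$ have the same value $\chi+\rho$.

An \emph{ordinary split tree} $T_n^{\cP}$ is specified by a random probability
vector $\cP=(P_i)_1^\infty$. Every node of the infinite tree, in which each
node has children $1,2,\dots$, carries an independent copy of $\cP$. Balls
enter at the root one at a time. From a full node a ball moves to child $i$
with probability $P_i$, and it fills the first empty node that it meets. The
first $n$ balls fill $T_n^{\cP}$. (In \cite{Devroye} this is the case
$s=s_0=1$, $s_1=0$, except that we allow infinitely many children.)

Janson's theorem \cite{Janson} says that for linear weights, $T_n^w$ and
$T_n^{\cP}$ have the same distribution as unordered trees when $\cP$ has the
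distribution $\GEM(\chi/(\chi+\rho),\rho/(\chi+\rho))$, or the
Poisson--Dirichlet distribution with the same parameters. If children are
numbered in order of appearance, then the two sequences of trees also have the
same distribution.

We now introduce losses. A \emph{split vector with losses} is a random sequence
$\cV=(L_0,P_1,L_1,P_2,L_2,\dots)$ of nonnegative numbers with sum at most 1.
Put
\begin{equation}\label{Q}
 Q_j:=1-L_0-\sum_{i=1}^{j-1}(P_i+L_i),\qquad j\ge1.
\end{equation}
Each node $u$ gets an independent copy $\cV^{(u)}$ of $\cV$. Given these
vectors, the balls make independent choices according to the following rules,
where the probabilities are those of the current node.
\begin{enumerate}
\item A ball that reaches an empty node stops and fills it.
\item A ball that reaches a full node with $d$ full children moves to child
 $j$ with probability $P_j$, for $1\le j\le d$, and to the new child $d+1$
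 with probability $Q_{d+1}$. With the remaining probability $L_0+\dots+L_d$,
 it is lost.
\end{enumerate}
Let $T_n^{\cV}$ be the tree of full nodes at the time when there are $n$ of
them. We say that $\cV$ \emph{represents} $w$ if a.s.\ infinitely many nodes
are filled and the sequences $(T_n^{\cV})_1^\infty$ and $(T_n^w)_1^\infty$
have the same distribution, with children numbered in order of appearance.

\begin{remark}\label{Rord}
An ordinary split tree, with its children renumbered in order of appearance,
is the special case where all $L_j=0$ and $(P_j)$ is the size-biased
rearrangement of $\cP$. Indeed, rule (ii) without losses is Pitman's
construction of a partition from its frequencies in order of appearance
\cite{Pitman95}. Holmgren, Ischebeck and Janson \cite{HIJ} recently introduced
\emph{fractional split trees}, where $\sum_iP_i\le1$ and the missing mass is
lost. In the same way, these (with $s=s_0=1$, $s_1=0$) are the case
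$L_0=1-\sum_iP_i$ and $L_j=0$ for $j\ge1$. What is new in rule (ii) is that the
probability of a loss may grow with the outdegree.
\end{remark}

For $\alpha_*\le\alpha<\infty$, take independent Dirichlet vectors
\begin{equation}\label{Z}
 \bZ_j\sim\Dir\Bigl(\frac{w_0}{\alpha},\,1-\frac{\Delta_j}{\alpha},\,
 \frac{w_j}{\alpha}\Bigr),\qquad 1\le j\le b,
\end{equation}
and define recursively
\begin{equation}\label{stick}
 L_0=0,\qquad Q_1=1,\qquad (P_j,L_j,Q_{j+1})=Q_j\bZ_j .
\end{equation}
(If $b<\infty$, then $Q_{b+1}=0$, and $P_j=L_j=0$ for $j>b$.) We denote the
distribution of this split vector by $\cD(w,\alpha)$. Our main result is the
following.

\begin{theorem}\label{T1}
The weights $w$ can be represented by a split vector with losses if and only if
\begin{equation}\label{cond}
 \sup_k\,(w_{k+1}-w_k)<\infty,
\end{equation}
that is, $\alpha_*<\infty$. In this case, $\cV\sim\cD(w,\alpha)$ represents $w$
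for every $\alpha\in[\alpha_*,\infty)$. In particular, $T_n^w$ and $T_n^{\cV}$
then have the same distribution for every $n$.
\end{theorem}

For linear weights and $\alpha=\chi+\rho$, the middle parameter in \eqref{Z}
vanishes. Then nothing is lost, and \eqref{stick} is the stick-breaking that
defines $\GEM(\chi/\alpha,\rho/\alpha)$. This distribution is invariant under
size-biased rearrangement \cite[Section 3.2]{Pitman}, so by Remark~\ref{Rord},
Theorem~\ref{T1} contains Janson's theorem.

There are essentially no other representations.

\begin{theorem}\label{T2}
Suppose that $\cV$ represents $w$.
\begin{enumerate}
\item If $L_0=0$ a.s., then $\cV\sim\cD(w,\alpha)$ for some
 $\alpha\in[\alpha_*,\infty)$.
\item If $L_j=0$ a.s.\ for all $j\ge1$, as in a fractional split tree, then $w$
 is linear.
\end{enumerate}
\end{theorem}

The classification without any condition on $L_0$ is given in
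Theorem~\ref{Tclass}.

For ordinary split trees we prove a much stronger converse, in which only one
unlabelled tree is observed. Let $d_n(w,\cP)$ be the total variation distance
between $T_n^w$ and $T_n^{\cP}$, regarded as unordered, unlabelled rooted
trees, and let $\cP^\downarrow$ be the decreasing rearrangement of $\cP$.

\begin{theorem}\label{T3}
Let $w$ be any weight sequence and $\cP$ any random probability vector.
\begin{enumerate}
\item If $w$ is linear and
 $\cP^\downarrow\sim\PD\bigl(\chi/(\chi+\rho),\rho/(\chi+\rho)\bigr)$, then
 $d_n(w,\cP)=0$ for all $n$. In every other case, $d_n(w,\cP)\to1$ as
 $n\to\infty$.
\item If $w$ is not linear and $w_k=O(k)$, then there are $C,c>0$ depending
 only on $w$ such that $d_n(w,\cP)\ge1-Ce^{-cn}$ for all $n$.
\end{enumerate}
\end{theorem}

The first sentence of (i) is Janson's theorem. The second needs no regularity
or growth condition on $w$, and no moment condition on $\cP$. In (ii), $\cP$
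may depend on $n$.

\begin{corollary}
Let $w_k=(k+1)^\gamma$ with $\gamma$ real. The preferential attachment process
is a split tree process with losses if and only if $\gamma\le1$, and then
$\alpha_*=\max(2^\gamma,1)$. Unless $\gamma\in\{0,1\}$, we have
$d_n(w,\cP)\to1$ for every $\cP$.
\end{corollary}

The exact urn representations of preferential attachment that we know of, such
as \cite{BBCS,Janson,Senizergues}, all require affine weights. The proof of
sufficiency in Section~\ref{Ssuff} combines two familiar devices: a dummy
colour that balances an urn, and a tree of nested P\'olya urns with Dirichlet
limits, as in \cite{EGW,KN}. In the converse direction, Panholzer and Prodinger
\cite{PP} characterized the simple families of increasing trees that can be
grown by insertions. Crane and Xu \cite[Theorem 4]{CX} showed that all
histories of a preferential attachment tree of given shape are equally likely
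only for affine weights. Their observation already rules out an exact
representation of the whole sequence by ordinary split trees, and the
calculation in Lemma~\ref{Lgap} is of the same kind. It gives no information on
split trees with losses, or on $d_n(w,\cP)$. Our converses are proved in
Sections~\ref{Saux}--\ref{Ssing} by studying the tree below a long path.

\begin{remark}
The necessity of \eqref{cond} concerns the sequence of trees. We do not know
whether some weights that violate \eqref{cond} admit a split tree with losses
that agrees with $T_n^w$ for each $n$ separately.
\end{remark}

Section~\ref{Sfit} extends the representation to models with random fitness.

\section{Notation}\label{Snot}

Nodes are finite strings of positive integers. The root $o$ is the empty
string, and $uj$ is the $j$-th child of $u$. For $v=uj$ we write
$v^+:=u(j+1)$, and call $v1$ and $v^+$ the \emph{successors} of $v$.

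A \emph{tree} is a finite set $T$ of nodes that contains $o$ and contains the
parent and the elder siblings of each of its other members. We put
$T^*:=T\setminus\{o\}$, and $T^u$ denotes the subtree formed by $u$ and its
descendants. Let $\partial T$ be the set of $v\notin T$ such that
$T+v:=T\cup\{v\}$ is a tree. Adding $v$ to $T$ replaces $v$ in $\partial T$ by
its two successors. The path with $d$ edges is denoted by $I_d$. A
\emph{history} of $T$ is an ordering $h=(v_1,\dots,v_d)$ of $T^*$ such that
every $G_i:=\{o,v_1,\dots,v_i\}$ is a tree.

For $v=uj$, let $\omega(v):=w_{j-1}$ and
$\Delta(v):=\omega(v1)+\omega(v^+)-\omega(v)=\Delta_j$. Define
\begin{equation}\label{wT}
 \omega_T:=\prod_{v\in T^*}\omega(v),\qquad
 w(T):=\sum_{v\in\partial T}\omega(v)=w_0+\sum_{v\in T^*}\Delta(v).
\end{equation}

For a split tree with losses, let $\mu(o):=1$ and $\mu(uj):=\mu(u)P_j^{(u)}$,
and define the \emph{rate} of $uj$ as $r(uj):=\mu(u)Q_j^{(u)}$. Given the split
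vectors and the current tree $T$, the next ball fills $v\in\partial T$ with
probability $r(v)$. In analogy with \eqref{wT}, put
\begin{equation*}
 r_T:=\prod_{v\in T^*}r(v),\qquad R(T):=\sum_{v\in\partial T}r(v)\le1 .
\end{equation*}
Adding $v=uj$ to $T$ changes $R(T)$ by
\begin{equation}\label{delta}
 \delta(v):=r(v1)+r(v^+)-r(v)=-\mu(u)L_j^{(u)}-\mu(v)L_0^{(v)}\le0 .
\end{equation}
In particular, rates do not increase from a node to its successors, so
$r(v)\le r(1)\le1$. The probabilities that the two processes begin with the
history $h$ are, with $0/0:=0$,
\begin{equation}\label{hist}
 \prod_{i=1}^d\frac{\omega(v_i)}{w(G_{i-1})}
 \qquad\text{and}\qquad
 \E\prod_{i=1}^d\frac{r(v_i)}{R(G_{i-1})}.
\end{equation}

In a Dirichlet distribution, a zero parameter gives a coordinate that is
identically zero.

\section{Proof of Theorem \ref{T1}: sufficiency}\label{Ssuff}

We use the urn description of the Dirichlet distribution \cite{BM}. Suppose
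that $\bZ\sim\Dir(a_1,\dots,a_p)$ and that, given $\bZ$, colours are drawn
independently with distribution $\bZ$. If the earlier draws gave colour $i$
exactly $n_i$ times, then the next draw gives colour $i$ with probability
$(a_i+n_i)/\sum_l(a_l+n_l)$.

\begin{proof}[Proof of sufficiency]
Let $\cV\sim\cD(w,\alpha)$. We break the moves of a ball into smaller steps.
Each ball after the first is \emph{presented} to the node $1$. If it is
presented to an empty node, it fills that node. If it is presented to a full
node $v=uj$, then it is next presented to $v1$, or lost, or next presented to
$v^+$, with probabilities given by the three coordinates of $\bZ_j^{(u)}$. By
\eqref{stick}, this is equivalent to rules (i)--(ii).

The vectors $\bZ_j^{(u)}$ are independent. After averaging over them, the
choices at the different nodes $v=uj$ are therefore made by independent urns.
Condition on the complete journeys of all earlier balls. Let $N(v)$ be the
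number of these balls that have been presented to $v$, and put
\begin{equation*}
 \Omega(v):=\omega(v)+\alpha N(v).
\end{equation*}
If $v=uj$ is full, then its urn has been used $N(v)-1$ times. By \eqref{Z} and
\eqref{Delta}, its initial parameters have the sum $1+w_{j-1}/\alpha$, so its
current total is $\Omega(v)/\alpha$. The current values for the first and third
colours are $\Omega(v1)/\alpha$ and $\Omega(v^+)/\alpha$. Hence a ball
presented to $v$ proceeds to a given successor $v'$ with probability
$\Omega(v')/\Omega(v)$.

Let $T$ be the current tree and $v\in\partial T$. Exactly one chain of
successors leads from $1$ to $v$, and it uses each urn at most once. The
probabilities along this chain telescope, and $N(v)=0$. Thus the next ball
fills $v$ with probability
\begin{equation}\label{tele}
 \frac{\Omega(v)}{\Omega(1)}=\frac{\omega(v)}{w_0+\alpha N(1)}.
\end{equation}
Since $w(T)>0$ and $\sum_N(w_0+\alpha N)^{-1}=\infty$, a.s.\ some later ball is
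not lost. The denominator in \eqref{tele} does not depend on $v$, so the first
such ball fills $v$ with probability $\omega(v)/w(T)$. This is the preferential
attachment rule.
\end{proof}

\begin{remark}
The moments of the Dirichlet distributions telescope too, and give
\begin{equation}\label{Pmom}
 \E P_j^s=\prod_{i=0}^{j-1}\frac{w_i}{w_i+\alpha s},\qquad s>0.
\end{equation}
Hence $\sum_j\E P_j^s=1$ is the Malthusian equation of \cite{RTV} for the
parameter $\alpha s$.
\end{remark}

\section{Some auxiliary results}\label{Saux}

In this section $\cV$ is any split vector with losses that represents $w$. We
derive identities for the moments of its rates.

We consider polynomials $F$ in the variables $r(v)$, and write $F(\omega)$ for
the value of $F$ when each $r(v)$ is replaced by $\omega(v)$. This substitution
turns $r_T$, $R(T)$ and $\delta(v)$ into $\omega_T$, $w(T)$ and $\Delta(v)$.
The path $I_d$ occurs with positive probability, so $\E r_{I_d}>0$ by
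\eqref{hist}. Define a linear functional on the polynomials by
\begin{equation}\label{bracket}
 \br F:=c_d\E F\quad\text{for $F$ homogeneous of degree $d$},\qquad
 c_d:=\frac{w_0^d}{\E r_{I_d}}.
\end{equation}

For a history $h=(v_1,v_2,\dots)$, let
\begin{equation*}
 F_h(z):=\prod_{i}\frac{r(v_i)}{z+R(G_{i-1})}.
\end{equation*}
When $F_h$ is expanded in powers of $1/z$, the coefficient of $z^{-d}$ is a
homogeneous polynomial of degree $d$.

\begin{lemma}\label{Llead}
Let $F$ be a finite linear combination of the functions $F_h$, and suppose that
$F(z)=\Phi z^{-d}+O(z^{-d-1})$ as $z\to\infty$, identically in the variables
$r(v)$. Then $\br\Phi=\Phi(\omega)$. In particular,
\begin{equation}\label{A}
 \br{r_G}=\omega_G\qquad\text{for every tree $G$}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the event that the tree with $N+1$ nodes is the path $I_N$. Let
$\ell$ be the leaf of this path, let $S$ be the total rate of
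$\partial I_N\setminus\{\ell1\}$, and put $X_N:=S/\mu(\ell)\in[0,\infty]$. The
variable $X_N$ and the likelihood of the conditioning event involve only the
split vectors of the strict ancestors of $\ell$. Hence the split vectors at
$\ell$ and below are still i.i.d., and they are independent of $X_N$.

Now calculate, in both models, the conditional probability that the next nodes
are $\ell v_1,\ell v_2,\dots$, where $h=(v_1,v_2,\dots)$. The nodes of $I_N$
other than $\ell$ have total weight $Nw_1$, so \eqref{hist} yields
\begin{equation}\label{key}
 \E F_h(X_N)=F_h(Nw_1)\big|_{r=\omega}.
\end{equation}
On the left side, the rates have their original distribution and are
independent of $X_N$, and $F_h(\infty)=0$.

Apply \eqref{key} first to the history of $I_e$. Since $R\le1$, we get
$\E r_{I_e}\cdot\E(1+X_N)^{-e}\le w_0^e(Nw_1)^{-e}$. Thus
\begin{equation}\label{mom}
 \E(1+X_N)^{-e}=O(N^{-e})\qquad\text{for every }e.
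\end{equation}
Next, there is a constant $C$ such that a.s.
\begin{equation*}
 |F(z)-\Phi\cdot(1+z)^{-d}|\le C(1+z)^{-d-1},\qquad 0\le z\le\infty.
\end{equation*}
For $z\ge2$ this follows by expanding in geometric series, because all $r(v)$
and $R(G_i)$ lie in $[0,1]$. For $z\le2$ it follows from $0\le F_h\le1$.
Consequently, by \eqref{key}, \eqref{mom} and independence,
\begin{equation}\label{asym}
 \E\Phi\cdot\E(1+X_N)^{-d}=\Phi(\omega)(Nw_1)^{-d}+O(N^{-d-1}).
\end{equation}
Taking $F=F_h$ with $h$ the history of $I_d$ shows that
$(Nw_1)^d\E(1+X_N)^{-d}\to c_d$ as $N\to\infty$. The general case of
\eqref{asym} then gives $c_d\E\Phi=\Phi(\omega)$. For \eqref{A}, take $F=F_h$
with $h$ any history of $G$.
\end{proof}

For a polynomial $H$ and a node $\ell$, let $H^\ell$ be obtained by replacing
every $r(v)$ by $r(\ell v)$.

\begin{lemma}\label{Lfact}
If $F$ involves no strict descendant of $\ell$, and $H$ is homogeneous of
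degree $d$, then
\begin{equation}\label{repl}
 \br{FH^\ell}=w_0^{-d}\br H\,\br{F\,r_{I_d}^\ell}.
\end{equation}
If $\ell_1,\dots,\ell_p$ are distinct leaves of a tree $G$, and
$H_1,\dots,H_p$ are any polynomials, then
\begin{equation}\label{fact}
 \Br{r_G\prod_iH_i^{\ell_i}}=\omega_G\prod_i\br{H_i}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that all polynomials are homogeneous. The split vectors at $\ell$
and below are independent of $F$ and $\mu(\ell)$, so
$\E(FH^\ell)=\E(F\mu(\ell)^d)\E H$. Comparing this with the case $H=r_{I_d}$
gives \eqref{repl}, since $\E H/\E r_{I_d}=w_0^{-d}\br H$. To obtain
\eqref{fact}, apply \eqref{repl} at each $\ell_i$ in turn, and then apply
\eqref{A} to the tree $G$ with a path attached at each $\ell_i$.
\end{proof}

Further identities come from cancellations between different histories of the
same tree. For $k\ge0$, define
\begin{equation*}
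 \Psi_k(x;y_1,\dots,y_k):=\prod_{j=1}^k\bigl((2j-1)y_j-x-y_1-\dots-y_{j-1}\bigr)
\end{equation*}
and
\begin{equation*}
 m_k:=w_0^{-1}\br{r(1)\delta(1)^k}.
\end{equation*}
Note that $m_0=1$. Let $\bar\Psi_k(x)$ be obtained by expanding $\Psi_k$ and
replacing each monomial $y_1^{i_1}\cdots y_k^{i_k}$ by $m_{i_1}\cdots m_{i_k}$.
The polynomial $\Psi_k$ is homogeneous of degree $k$, and $y_1$ is the only
$y_j$ that occurs in every factor. Hence, for $k\ge1$,
\begin{equation}\label{barPsi}
 \bar\Psi_k(x)=(-1)^k(x^k-m_k)+\psi_k(x),
\end{equation}
where $\psi_k$ has degree less than $k$ and its coefficients are fixed
polynomials in $m_1,\dots,m_{k-1}$.

\begin{lemma}\label{Lcomm}
For every tree $G$ and all integers $k_g\ge0$, $g\in G^*$,
\begin{equation}\label{B}
 \Br{r_G\prod_{g\in G^*}\bar\Psi_{k_g}(\delta(g))}
 =\omega_G\prod_{g\in G^*}\Psi_{k_g}(\Delta(g);w_1,\dots,w_1).
\end{equation}
\end{lemma}

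\begin{proof}
For a word $x_1\cdots x_n$ in indeterminates, let
\begin{equation*}
 f_{x_1\cdots x_n}(z):=\prod_{i=0}^{n-1}(z+x_1+\dots+x_i)^{-1},
\end{equation*}
and extend $f$ linearly to formal sums of words. Define iterated commutators by
$A_0:=x$ and $A_j:=A_{j-1}y_j-y_jA_{j-1}$. Thus $A_k$ is a signed sum of
permutations of $x,y_1,\dots,y_k$. With $\sigma:=x+y_1+\dots+y_{j-1}$, we have
\begin{equation*}
 f_{A_j}(z)=\frac{f_{A_{j-1}}(z)}{z+\sigma}-\frac{f_{A_{j-1}}(z+y_j)}{z}.
\end{equation*}
If $f_{A_{j-1}}(z)=az^{-p}+a'z^{-p-1}+\dots$, then the right side is
$a(py_j-\sigma)z^{-p-2}+\dots$. Since $f_{A_0}(z)=1/z$, induction gives
\begin{equation}\label{fA}
 f_{A_k}(z)=\Psi_k(x;y_1,\dots,y_k)z^{-2k-1}+O(z^{-2k-2}).
\end{equation}

Let $K:=\sum_gk_g$. Choose a tree $B$ with all outdegrees at most 2, so that
$\omega_B>0$, and with $K+1$ distinct leaves $\ell$ and $\ell_{g,i}$
($g\in G^*$, $1\le i\le k_g$). Put $a_{g,i}:=\ell_{g,i}1$. Fix a history of $B$
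and a history of $G$. Consider the sequences that consist of the history of $B$
followed by one block for each $g\in G^*$, in the order of the history of $G$,
where the block of $g$ is an arbitrary permutation of
$\ell g,a_{g,1},\dots,a_{g,k_g}$. All these sequences are histories of the same
tree $G'$.

The value $R_g$ of $R$ at the start of the block of $g$ does not depend on the
permutations. The denominators of $F_h(z)$ within this block give the factor
$f(z+R_g)$, indexed by the word formed by the values of $\delta$ in the block.
Sum the $F_h$ with the signs prescribed by $A_{k_g}$ in the block of $g$, for
every $g$. The sum factorizes over the blocks, and by \eqref{fA} its leading
coefficient is
\begin{equation*}
 \Phi=r_{G'}\prod_{g\in G^*}
 \Psi_{k_g}\bigl(\delta(\ell g);\delta(a_{g,1}),\dots,\delta(a_{g,k_g})\bigr).
\end{equation*}
Apply \eqref{fact}, at the leaves of $B$, to each monomial in the variables
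$\delta(a_{g,i})$. This shows that $\br\Phi$ is $\omega_Bw_0^K$ times the left
side of \eqref{B}. Since $\Delta(a_{g,i})=w_1$, the value $\Phi(\omega)$ is
$\omega_Bw_0^K$ times the right side. The result follows from
Lemma~\ref{Llead}.
\end{proof}

\section{Necessity and classification}\label{Snec}

\begin{proof}[Proof of necessity in Theorem \ref{T1}]
Suppose that $\cV$ represents $w$, and define the real number
\begin{equation}\label{alpha}
 \alpha:=w_1-m_1.
\end{equation}
We have $\bar\Psi_1(x)=m_1-x$. Take $k_g=1$ for one node $g$ in \eqref{B}, and
let the other exponents be 0. Together with \eqref{A}, this gives
\begin{equation}\label{first}
 \br{r_G\,\delta(g)}=\omega_G\,(\Delta(g)-\alpha),\qquad g\in G^*.
\end{equation}
The left side is at most 0 by \eqref{delta}. For $1\le j\le b$, let $G$ be the
star with $j$ leaves and let $g$ be its last leaf. Then $\omega_G>0$, so
$\Delta_j\le\alpha$. Hence $\alpha_*\le\alpha<\infty$.
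\end{proof}

\begin{theorem}\label{Tclass}
A split vector with losses represents $w$ if and only if $Q_1>0$ a.s.\ and, for
some $\alpha\in[\alpha_*,\infty)$, the family $(r(v)/r(1))_v$ has the same
distribution as the family $(r'(v))_v$ of rates of $\cD(w,\alpha)$.
\end{theorem}

\begin{proof}
The probabilities \eqref{hist} depend only on the ratios of the rates, so the
condition is sufficient by Section~\ref{Ssuff}.

Conversely, let $\cV$ represent $w$. Then $Q_1>0$ a.s., since the root gets a
child. Define $\alpha\ge\alpha_*$ by \eqref{alpha}. The vector $\cD(w,\alpha)$
also represents $w$, and we mark its quantities by primes. For this vector,
$r'(1)=1$ and $\delta'(1)=-L'_1$, while \eqref{Z} gives
$\E P_1'=w_0/(\alpha+w_0)$ and $\E L_1'=(\alpha-w_1)/(\alpha+w_0)$. Hence
$c_2'=w_0(\alpha+w_0)$ and $m_1'=w_1-\alpha=m_1$.

Let $D(F):=\br F-\br F'$. Let $V_k$ be the linear span of all $r_Gf$, where $G$
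is a tree and $f$ is a polynomial of degree at most $k$ in the variables
$r(v)$, $v\in G^*\cup\partial G$. We show by induction that $D=0$ on every
$V_k$. The case $k=0$ is \eqref{A}. Let $k\ge1$ and assume that $D=0$ on
$V_{k-1}$. In particular, $m_i=m_i'$ for $i<k$.

By repeated use of $r(g)=r(g1)+r(g^+)-\delta(g)$, any $f$ as above can be
written as a polynomial in the variables $\delta(g)$, $g\in G^*$, and $r(v)$,
$v\in\partial G$. A term that contains a factor $r(v)$ with $v\in\partial G$
contributes an element of $V_{k-1}$, because $r_Gr(v)=r_{G+v}$. Thus it is
enough to consider the polynomials
\begin{equation}\label{monom}
 r_G\prod_{g\in G^*}\delta(g)^{k_g},\qquad \sum_gk_g=k.
\end{equation}
Subtract the identities \eqref{B} for the two split vectors, and use
\eqref{barPsi} and the induction hypothesis. We find that $D$ vanishes on
\eqref{monom} if at least two $k_g$ are positive, and that
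\begin{equation}\label{theta}
 D\bigl(r_G\,\delta(g)^k\bigr)=\theta\,\omega_G,
 \qquad\text{where }\theta:=m_k-m_k'.
\end{equation}

It remains to show that $\theta=0$. For $k=1$ this was done above. For $k\ge2$,
we evaluate $D$ at $F:=r(1)^kr(11)^2$ in two ways. First,
$F=r_{I_2}\,r(1)^{k-1}r(11)$, and the reduction just described gives
\begin{equation*}
 F\equiv(-1)^kr_{I_2}\bigl(\delta(1)+\delta(11)\bigr)^{k-1}\delta(11)
 \pmod{V_{k-1}}.
\end{equation*}
Only the term with $\delta(11)^k$ contributes to $D(F)$, so
$D(F)=(-1)^k\theta w_0^2$ by \eqref{theta}. Second, \eqref{repl} with $\ell=1$
and $H=r(1)^2$ gives
\begin{equation*}
 \br F=w_0^{-2}\,\br{r(1)^2}\,\br{r_{I_3}\,r(1)^{k-1}},
\end{equation*}
and likewise for $\br F'$. Both polynomials on the right lie in $V_{k-1}$, so
$D(F)=0$. Hence $\theta=0$, which completes the induction.

Now let $G$ be a tree, and let $F=r_Gf$, where $f$ is a monomial in the
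variables $r(v)$, $v\in G^*$. Denote the degree of $F$ by $e$. For every
$n\ge0$, $D$ vanishes at $r(1)^nF$ and at $r(1)^{n+e}$. Since $r'(1)=1$, this
means that
\begin{equation*}
 c_{n+e}\E\bigl(r(1)^nF(r)\bigr)=c'_{n+e}\E F(r'),\qquad
 c_{n+e}\E r(1)^{n+e}=c'_{n+e}.
\end{equation*}
Consequently, the bounded random variable $Y:=F(r/r(1))-\E F(r')$ satisfies
$\E(r(1)^{n+e}Y)=0$ for all $n\ge0$. By polynomial approximation,
$\E(Y\mid r(1))=0$, because $0<r(1)\le1$. In particular,
$\E F(r/r(1))=\E F(r')$.

Since $f$ is arbitrary, the distributions of $(r(v)/r(1))_{v\in G^*}$ and
$(r'(v))_{v\in G^*}$ agree on the set where all coordinates are positive. If
$\omega_G>0$, then this set has probability 1 for $r'$, so the distributions
are equal. Finally, suppose that the smallest tree $G$ containing $v$ has
$\omega_G=0$. Then $\E r_G=0$ by \eqref{A}, and $r(v)$ is the smallest factor
of $r_G$. Hence $r(v)=0$ a.s., and similarly $r'(v)=0$ a.s.
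\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) If $L_0=0$, then $r(1)=1$, and the split vector at the root is determined
by the rates: $Q_j=r(j)$, $P_j=r(j1)$ and $L_j=Q_j-Q_{j+1}-P_j$. Apply
Theorem~\ref{Tclass}.

(ii) Let $G$ be the star with $j\le b$ leaves, and let $g$ be its last leaf. By
\eqref{delta}, $\delta(g)=-\mu(g)L_0^{(g)}$, while $r(g1)=\mu(g)Q_1^{(g)}$. The
vector $\cV^{(g)}$ is independent of $r_G\,\mu(g)$. Hence, by \eqref{A},
\begin{equation*}
 \br{r_G\,\delta(g)}=-\frac{\E L_0}{\E Q_1}\br{r_G\,r(g1)}
 =-\frac{\E L_0}{\E Q_1}\,\omega_Gw_0 .
\end{equation*}
Comparison with \eqref{first} shows that $\Delta_j$ does not depend on $j$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{Ssing}

The \emph{shape} of a tree is its isomorphism class as an unordered rooted
tree. For a shape $\tau$ with $m$ nodes, let $q(\tau)$ be the probability that
$T_m^{\cP}$ has shape $\tau$. Let $H(\tau)$ be the number of histories of trees
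with shape $\tau$, and define
\begin{equation*}
 \pi(\tau):=H(\tau)\,\omega_\tau/C_m,
\end{equation*}
where $C_m$ makes $\pi$ a probability distribution on the shapes with $m$
nodes. (The product $\omega_T$ depends only on the shape of $T$.) We shall see
that a subtree of size $m$ hanging from a long path has distribution $q$ in the
split tree, and approximately $\pi$ in the preferential attachment tree.

\begin{lemma}\label{Lgap}
\begin{enumerate}
\item If $w$ is not linear, then there are $\eps>0$ and a finite set of shapes,
 both depending only on $w$, such that for every $\cP$ some $\tau$ in this set
 has $|q(\tau)-\pi(\tau)|\ge4\eps$.
\item If $w$ is linear and $q=\pi$, then $\cP^\downarrow$ has the
 Poisson--Dirichlet distribution in Theorem~\ref{T3}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Renumber the children in the split tree in order of appearance. A history
of $T$ then has probability $\prod_{u\in T}p(|T^{u1}|,|T^{u2}|,\dots)$, where
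the arguments are the sizes of the subtrees at the children of $u$, and
\begin{equation*}
 p(n_1,\dots,n_d):=\E\sum_{i_1,\dots,i_d\text{ distinct}}
 P_{i_1}^{n_1}\cdots P_{i_d}^{n_d}.
\end{equation*}
Since $p$ is symmetric, this probability depends only on the shape of $T$, and
so it equals $q(T)/H(T)$. Summing over the next step, we obtain
\begin{equation}\label{harm}
 \frac{q(T)}{H(T)}=\sum_{v\in\partial T}\frac{q(T+v)}{H(T+v)}.
\end{equation}
If $q$ is replaced by $\pi$, and $|T|=m$, then the two sides become
$\omega_T/C_m$ and $\omega_Tw(T)/C_{m+1}$. Let $j\le b$ be the first index with
$\Delta_j\ne\Delta_1$. The star and the path with $j+1$ nodes both have
$\omega_T>0$, but their total weights $w(T)$ differ. Thus $\pi$ violates
\eqref{harm} for one of these two trees. This is a fixed linear equation in
finitely many variables that every $q$ satisfies, and (i) follows.

(ii) For linear weights $w(T)$ depends only on $|T|$, so by \eqref{hist} the
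shape of $T_m^w$ has distribution $\pi$. By Janson's theorem, $\cP$ and the
Poisson--Dirichlet vector thus give the same $q$. Moreover, $q$ determines the
distribution of $\cP^\downarrow$: by the law of large numbers, the ranked sizes
of the subtrees at the children of the root of $T_m^{\cP}$, divided by $m$,
converge a.s.\ to $\cP^\downarrow$.
\end{proof}

Fix a shape $\tau$ with $m\ge2$ nodes and an integer $k\ge1$. Call a node $v$ of
a tree $T$ \emph{marked} if $|T^v|=m$ and $v$ has an ancestor $u$, $k$
generations above it, with $|T^u|=m+k$. We call $u$ the \emph{top} of $v$. Thus
$T^u$ consists of $T^v$ hanging from a path, and different marked nodes have
disjoint subtrees $T^u$. Let $M$ be the number of marked nodes, and $M_\tau$
the number of those for which $T^v$ has shape $\tau$.

We use Hoeffding's inequality \cite{Hoeffding}: a sum of at most $M$
independent indicators deviates from its mean by $\eps M$ or more with
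probability at most $2e^{-2\eps^2M}$.

\begin{lemma}\label{Lsplit}
In $T_n^{\cP}$, the conditional distribution of $M_\tau$ given $M$ is binomial
with parameters $M$ and $q(\tau)$. If $\P(\max_iP_i<1)>0$, then $M\to\infty$ in
probability as $n\to\infty$.
\end{lemma}

\begin{proof}
Given their sizes $N_1,N_2,\dots$, the subtrees at the children of the root are
independent split trees. Reveal subtree sizes recursively from the root,
stopping at each node whose subtree has size at most $m$. This identifies the
marked nodes, and leaves their subtrees as independent copies of $T_m^{\cP}$.
The first claim follows.

Let $f_n:=\E e^{-M(T_n^{\cP})}$, $f_0:=1$ and $n_0:=m+k$. The tree is a path
with positive probability, so $f_n<1$ for $n\ge n_0$. Furthermore,
\begin{equation}\label{rec}
 f_n=\E\prod_if_{N_i},\qquad n>n_0 .
\end{equation}
Let $p>0$ be the probability that at least two $P_i$ are positive, and let
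$D_n:=\#\{i:N_i\ge n_0\}$. Then $\P(D_n\ge1)\to1$ and $\P(D_n\ge2)\to p$.
Suppose that $0<a\le\frac12$ and that $f_i\le1-a$ for $n_0\le i<n$. By
\eqref{rec},
\begin{equation*}
 1-f_n\ge a\P(D_n\ge1)+a(1-a)\P(D_n\ge2)\ge a,
\end{equation*}
provided $n$ exceeds a bound that does not depend on $a$. By induction,
$z:=\limsup f_n<1$. Since $N_i\to\infty$ a.s.\ when $P_i>0$, \eqref{rec} and
Fatou's lemma give $z\le(1-p)z+pz^2$. Hence $z=0$, which proves the second
claim.
\end{proof}

For the preferential attachment tree we use the standard embedding in
continuous time \cite{AK,RTV}, in which each $v\in\partial T$ is added at rate
$\omega(v)$. Let $t_n$ be the time at which the tree reaches $n$ nodes. Since
we stop at $t_n$, a possible later explosion does not matter.

\begin{lemma}\label{Lpa}
Let $\eps>0$. If $k$ is large enough, depending only on $w$, $m$ and $\eps$,
then in $T_n^w$, for all $n$ and all $K\ge2/\eps$,
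\begin{equation*}
 \P\bigl(M\ge K,\ |M_\tau/M-\pi(\tau)|>2\eps\bigr)\le2e^{-2\eps^2K}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $y_v$ be the age of $v$ at time $t_n$. The ages decrease from $o$ to $1$
and from each node to its successors, and the youngest node has age 0. The
integral of the total weight over $[0,t_n]$ can be read off from \eqref{wT}.
Thus the joint density of the tree $T$ and its $n-1$ nonzero ages is
\begin{equation}\label{dens}
 e^{-w_0y_o}\prod_{v\in T^*}\omega(v)e^{-\Delta(v)y_v}.
\end{equation}

Consider the tops $u$ for which $T^u$ does not contain the youngest node. This
omits at most one top. Erase the strict descendants of these tops, and let
$\cF$ record the remaining tree, the ages of its nodes, and the set of these
tops. Then $M$ is determined by $\cF$. Given $\cF$, each erased part can be any
path with $k$ nodes ending in a subtree of size $m$, with any positive ages that
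respect the order and are less than the age of its top. There are no
constraints between different parts. By the product form of \eqref{dens}, the
erased parts are conditionally independent.

Consider one such part, with marked node $v$ and a top of age $y$. The $k$ nodes
on the path are first children, so they have $\Delta=w_1$. By \eqref{dens}, the
conditional probability that $T^v$ has the history $(v_1,\dots,v_{m-1})$ is
proportional to
\begin{equation}\label{tilt}
 \prod_{i=1}^{m-1}\omega(v_i)\cdot
 \E\exp\Bigl(\sum_{i=1}^{m-1}\bigl(w_1-\Delta(v_i)\bigr)Y_{k+i}\Bigr).
\end{equation}
Here $Y_1>\dots>Y_{k+m-1}$ are the order statistics of independent exponential
variables with rate $w_1$, each conditioned to be less than $y$. Removing this
conditioning makes them stochastically larger. Hence $Y_{k+1}$ is
stochastically dominated by a sum of $m-1$ independent exponential variables
with rate $kw_1$.

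The exponent in \eqref{tilt} is at most $AY_{k+1}$ in absolute value, where $A$
depends only on $w$ and $m$. For $kw_1>A$, the expectation in \eqref{tilt}
therefore lies between the two numbers $(1\pm A/(kw_1))^{-(m-1)}$. It thus tends
to 1 as $k\to\infty$, uniformly in $y$. Consequently, for large $k$, the
conditional probability that $T^v$ has shape $\tau$ is within $\eps/2$ of
$\pi(\tau)$. If $M\ge K$, this gives
\begin{equation*}
 |\E(M_\tau\mid\cF)-\pi(\tau)M|\le\eps M/2+1\le\eps M,
\end{equation*}
and Hoeffding's inequality completes the proof.
\end{proof}

\begin{lemma}\label{Lmany}
If $w_j=O(j)$, then there are $C,c>0$, depending on $w$, $m$ and $k$, such that
$\P(M(T_n^w)<cn)\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
In any tree, at least half of the nodes have outdegree at most 1. Hence
$w(T)/|T|$ is bounded away from $0$, and by assumption it is also bounded above.
Let $n':=\lceil n/2\rceil$. Then $t_n-t_{n'}$ is stochastically bounded above
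and below by sums of $n-n'$ i.i.d.\ exponential variables with rates of order
$n$. So there are constants $0<s_1<s_2$ such that $t_n-t_{n'}\in[s_1,s_2]$,
except with exponentially small probability.

At time $t_{n'}$ there are at least $n/4$ nodes of outdegree at most 1. For each
of them, consider the event that the subtree of its next child is a path with
$m+k$ nodes throughout the interval $[t_{n'}+s_1,t_{n'}+s_2]$. Given the tree at
time $t_{n'}$, these events are independent, and their probabilities are bounded
below by a positive constant. When $t_n-t_{n'}\in[s_1,s_2]$, each event that
occurs yields a different marked node of $T_n^w$. The lemma follows from
Hoeffding's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Assume that we are not in the case of Janson's theorem. If $\max_iP_i=1$
a.s., then $T_n^{\cP}$ is a path, while $T_n^w$ is a path with probability
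$\prod_{i=0}^{n-2}w_0/(w_0+iw_1)\to0$. Otherwise, use Lemma~\ref{Lgap} to choose
$\tau$ and $\eps>0$ with $|q(\tau)-\pi(\tau)|\ge4\eps$, and choose $k$ as in
Lemma~\ref{Lpa}. For $K\ge2/\eps$, consider the event
\begin{equation*}
 \{M\ge K,\ |M_\tau/M-q(\tau)|\le\eps\},
\end{equation*}
which depends only on the shape of the tree. By Lemma~\ref{Lsplit}, its
probability for $T_n^{\cP}$ is at least $1-2e^{-2\eps^2K}-o(1)$. By
Lemma~\ref{Lpa}, its probability for $T_n^w$ is at most $2e^{-2\eps^2K}$. Let
$n\to\infty$ and then $K\to\infty$.

(ii) Choose $\eps$ and $\tau$ by Lemma~\ref{Lgap}(i), then $k$ by
Lemma~\ref{Lpa} and $c$ by Lemma~\ref{Lmany}. Consider the event
\begin{equation*}
 \{M\ge cn,\ |M_\tau/M-\pi(\tau)|\le2\eps\}.
\end{equation*}
For $T_n^w$, it fails with exponentially small probability, by
Lemmas~\ref{Lpa} and~\ref{Lmany}. For $T_n^{\cP}$, it has probability at most
$2e^{-2\eps^2cn}$, by the first part of Lemma~\ref{Lsplit}. Since $\tau$ ranges
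over a finite set depending only on $w$, the constants are uniform in $\cP$.
\end{proof}

\section{The case of random weights}\label{Sfit}

The component $L_0$, which vanishes in $\cD(w,\alpha)$, makes room for weights
that vary from node to node. Give each node $u$ an independent copy $W^{(u)}$ of
a random positive sequence $W=(W_k)_0^\infty$, and let $u$ have weight
$W_k^{(u)}$ when it has $k$ children.

\begin{theorem}\label{Tfit}
Suppose that there are constants $\alpha,\beta>0$ such that a.s.\
$W_0\le\beta$ and $W_j-W_{j-1}\le\alpha-\beta$ for all $j\ge1$. Given $W$, take
independent vectors
\begin{gather*}
 (Q_1,L_0)\sim\Dir\Bigl(\frac{W_0}\alpha,\frac{\beta-W_0}\alpha\Bigr),\\
 \bZ_j\sim\Dir\Bigl(\frac\beta\alpha,\,
 1-\frac{\beta+W_j-W_{j-1}}\alpha,\,\frac{W_j}\alpha\Bigr),\qquad j\ge1,
\end{gather*}
and define $\cV$ by $(P_j,L_j,Q_{j+1})=Q_j\bZ_j$. Then $(T_n^{\cV})_1^\infty$
has the same distribution as the sequence of preferential attachment trees with
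these random weights.
\end{theorem}

\begin{proof}
Condition on all $W^{(u)}$, and let $\omega(uj):=W^{(u)}_{j-1}$. We argue as in
Section~\ref{Ssuff}, with one more urn at an auxiliary position $u0$ for each
node $u$. A ball passed to a full node $u$ is first presented to $u0$. From
there it is presented to $u1$ or lost, according to $(Q_1^{(u)},L_0^{(u)})$.

Put $\Omega(u0):=\beta+\alpha N(u0)$. The urn at $u0$ has been used $N(u0)$
times, so it sends the ball to $u1$ with probability $\Omega(u1)/\Omega(u0)$.
The urn at a full node $v=uj$ has initial total $1+\omega(v)/\alpha$, as before.
It sends the ball to $v0$ or $v^+$ with probability $\Omega(v0)/\Omega(v)$ or
$\Omega(v^+)/\Omega(v)$. Hence \eqref{tele} holds with the denominator
$\beta+\alpha N(o0)$, and the proof ends in the same way.
\end{proof}

If $F$ is a bounded positive random variable, then Theorem~\ref{Tfit} applies to
the weighted recursive tree $W_k=F$, to additive fitness $W_k=k+F$, and to the
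Bianconi--Barab\'asi tree $W_k=(k+1)F$ \cite{BB}.

\end{document}
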